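\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Stein neighbourhoods in non-archimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a closed analytic subspace of a separated Berkovich space~$X$. We prove the non-archimedean analogue of Siu's theorem: if $Y$ is Stein, then it has a basis of Stein open neighbourhoods in~$X$. This holds for Kiehl's Stein spaces, for his quasi-Stein spaces and for spaces exhausted by Liu domains. The ground field is arbitrary, and no assumption is made on singularities or boundaries.

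When $X$ and $Y$ are smooth and the valuation is non-trivial, we deduce a global tubular neighbourhood theorem: near~$Y$, the space $X$ is isomorphic to the normal bundle of~$Y$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A closed subspace of a complex Stein space is Stein. Conversely, a Stein subspace forces the ambient space to be Stein around it:

\begin{theorem}[{\cite{Siu}}] \label{thm:SiuComplex}
Every closed Stein subspace of a complex analytic space has a basis of Stein open neighbourhoods.
\end{theorem}

This makes Cartan's theorems available near the subspace, whatever the ambient space may be. Combined with the work of Docquier and Grauert \cite{DG}, it gives tubular neighbourhoods of Stein submanifolds. Other proofs were found by Col\c{t}oiu \cite{Coltoiu} and Demailly \cite{Demailly}, and Forstneri\v{c} \cite[Theorem 2.1]{Forstneric} extended the statement to the union of a subspace and a holomorphically convex compact set. These proofs go through plurisubharmonic functions and the solution of the Levi problem.

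We consider the same question for Berkovich spaces over a complete non-archimedean field~$k$. There the word ``Stein'' has several meanings.

\begin{definition}[{\cite{KiehlAB}, \cite{Liu}, \cite{MP}}]
A separated $k$-analytic space $X$ is called:
\begin{itemize}
\item a \emph{Liu space} if it is compact, if distinct points $x,x'$ satisfy $|f(x)|\neq|f(x')|$ for some $f\in\Oc(X)$, and if $\Oc_X$ is acyclic after every extension of scalars;
\item \emph{Stein} if it has a G-cover by Liu domains $D_0\subset D_1\subset\cdots$ such that each restriction map $\Oc(D_{i+1})\to\Oc(D_i)$ has dense image;
\item \emph{quasi-Stein} if it has such a cover with all the $D_i$ affinoid.
\end{itemize}
\end{definition}

Liu \cite{Liu} constructed Liu spaces that are not affinoid, so the last two notions differ. Maculan and Poineau, who call them being W-exhausted by Liu domains and by affinoid domains, proved the following.

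\begin{theorem}[{\cite[Theorems 1.11 and 1.12]{MP}}] \label{thm:MP}
A Stein space is holomorphically convex and all its coherent sheaves are acyclic. A Stein space without boundary is quasi-Stein.
\end{theorem}

The quasi-Stein spaces without boundary are the Stein spaces of Kiehl.

The known results on neighbourhoods are local or concern compact domains. Kiehl \cite{KiehlDR} showed that a smooth subspace of a smooth rigid space has tubular neighbourhoods locally for the G-topology. L\"utkebohmert \cite[\S5]{Lutkebohmert}, for discrete valuations, and Temkin \cite[\S5]{Temkin1}, in general, showed that a strictly affinoid domain in the interior of a separated strictly analytic space is a Weierstrass domain in an affinoid neighbourhood. To our knowledge, the analogue of Theorem~\ref{thm:SiuComplex} has remained open, even for smooth spaces.

\subsection{Statement of the results}
In the following statements, $X$ is a separated $k$-analytic space and $Y$ is a closed analytic subspace of~$X$. The main result is:

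\begin{theorem}[{\emph{cf.} Section \ref{sec:Stein}}] \label{thm:Main}
If $Y$ is Stein (resp.\ quasi-Stein, resp.\ quasi-Stein without boundary), then it has a basis of open neighbourhoods in $X$ which are Stein (resp.\ quasi-Stein, resp.\ quasi-Stein without boundary).
\end{theorem}

The spaces need not be good, strict, reduced or finite-dimensional, and $k$ may be trivially valued. The compact counterpart of the theorem reads as follows.

\begin{theorem}[{\emph{cf.} Theorems \ref{thm:Existence} and \ref{thm:Extension}}] \label{thm:Trace}
Every Liu (resp.\ affinoid) domain of~$Y$ is the intersection of $Y$ with a Liu (resp.\ affinoid) domain of~$X$.
\end{theorem}

We also obtain the analogues of the theorems of Forstneri\v{c} and of Docquier and Grauert.

\begin{theorem}[{\emph{cf.} Section \ref{sec:Stein}}] \label{thm:Pairs}
Suppose that $Y$ is Stein. Let $K\subset X$ be a compact set which is holomorphically convex in some Stein open subset of $X$, and such that $K\cap Y$ is holomorphically convex in~$Y$. Then $K\cup Y$ has a basis of Stein open neighbourhoods in which $K$ is holomorphically convex.
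\end{theorem}

\begin{theorem}[{\emph{cf.} Section \ref{sec:Smooth}}] \label{thm:Tubular}
Suppose that $k$ is non-trivially valued, that $X$ and $Y$ are smooth, and that $Y$ is Stein. Then the identity of $Y$ extends to an isomorphism from an open neighbourhood of the zero section in the normal bundle of $Y$ onto an open neighbourhood of $Y$ in~$X$.
\end{theorem}

Theorem~\ref{thm:Main} is not a formal consequence of Theorem~\ref{thm:Trace}. As a domain $V$ of $Y$ grows, the domains of $X$ lying over it may have to become thinner, so they need not be nested. The main point is to extend such a domain along $Y$ while keeping a prescribed compact part of it.

We do this by gluing two domains along a level set $|f|=s$. Both are first narrowed by an inequality $|f^Ng|\le\epsilon s^N$, where $g$ is a system of equations of~$Y$. For $\epsilon$ small, the additive Cousin problem on the overlap can be solved with a bound \emph{independent of~$N$}. We are then free to take $N$ so large that nothing is removed from the prescribed compact set. The strategy of gluing along Laurent covers and concluding by Tate's reduction is that of \cite{Temkin1}. The weight $f^N$ and the uniform estimate are what allow us to reach non-compact subspaces.

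Here are two immediate consequences of Theorem~\ref{thm:Main}.

\begin{corollary}
If $Y$ is Stein, it has an open neighbourhood $U$ such that, for every coherent sheaf $F$ on $X$, the map $F(U)\to(F\otimes\Oc_Y)(Y)$ is surjective.
\end{corollary}

\begin{proof}
Take $U$ Stein and apply Theorem~\ref{thm:MP} to the kernel of $F\to F\otimes\Oc_Y$.
\end{proof}

\begin{corollary}
The graph of a morphism from a Stein (resp.\ quasi-Stein) space~$S$ to a separated space $Z$ has a basis of Stein (resp.\ quasi-Stein) open neighbourhoods in $S\times_kZ$.
\end{corollary}

\begin{proof}
The graph is a closed subspace isomorphic to~$S$.
\end{proof}

\subsubsection*{Structure of the paper}
Section~\ref{sec:Prelim} collects the facts on Liu spaces that we need and introduces tubes. The gluing is carried out in Section~\ref{sec:Gluing} (\emph{cf.} Proposition~\ref{prop:Gluing}). In Section~\ref{sec:Tubes} we construct and extend tubes, which proves Theorem~\ref{thm:Trace}. Theorems~\ref{thm:Main} and~\ref{thm:Pairs} are proved in Section~\ref{sec:Stein}, and Theorem~\ref{thm:Tubular} in Section~\ref{sec:Smooth}.

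\subsubsection*{Conventions}
Analytic spaces are those of \cite{Ber93}; in particular, smooth spaces have no boundary. Coherent sheaves are taken for the G-topology. Neighbourhoods and interiors refer to the Berkovich topology. The closed polydisc of polyradius $r$ is denoted by $\D(r)$.

We write $|h|_K$ for the supremum of $|h|$ on $K$, with $|h|_\emptyset=0$. For a tuple $g=(g_1,\dots,g_m)$ we put $|g|=\max_l|g_l|$. The part of a space $D$ where a list of conditions holds is denoted by $D\{\cdots\}$.

Sections of a coherent sheaf on a compact separated space $D$ carry the Banach norm $\|\cdot\|$ given by a finite affinoid cover. It is well defined up to equivalence. All norms are ultrametric, and those on algebras are submultiplicative, so that $|h|_D\le\|h\|$. A bounded surjection of Banach spaces is \emph{admissible} if there is a constant $C$ such that every element $a$ has a preimage of norm at most $C\|a\|$.

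\section{Preliminaries on Liu domains} \label{sec:Prelim}

\subsection{Functions on Liu spaces}
Let $D$ be a Liu space. A \emph{rational domain} of~$D$ is a domain $D\{|a_i|\le r_i|a_0|,\ i=1,\dots,n\}$, where $a_0,\dots,a_n\in\Oc(D)$ have no common zero and $r_i>0$. It is a \emph{Weierstrass domain} if $a_0=1$. The empty set is a Weierstrass domain.

\begin{proposition} \label{prop:Facts}
Let $D$ be a Liu space and $F$ a coherent sheaf on~$D$.
\begin{enumerate}
\item The sheaf $F$ is acyclic and generated by finitely many global sections. An epimorphism of coherent sheaves induces an admissible surjection on global sections.
\item Closed subspaces and rational domains of $D$ are Liu spaces. If $D'$ is the rational domain above, then $F(D)[a_0^{-1}]$ has dense image in $F(D')$.
\item Every affinoid domain of $D$ is a finite union of rational domains of~$D$.
\item For $f\in\Oc(D)$ and $s>0$, the sum map
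\[ \Oc(D\{|f|\le s\})\oplus\Oc(D\{|f|\ge s\})\too\Oc(D\{|f|=s\}) \]
is an admissible surjection.
\item For $g_1,\dots,g_m\in\Oc(D)$ and $r_1,\dots,r_m>0$, evaluation at $g$ is an admissible surjection
\[ \Oc(D)\{r_1^{-1}G_1,\dots,r_m^{-1}G_m\}\too\Oc(D\{|g_l|\le r_l,\ l=1,\dots,m\}). \]
\end{enumerate}
\end{proposition}

\begin{proof}
Leave admissibility aside at first. Statement (1) is \cite[Proposition 2.6 and Corollary 3.16]{MP}; see \cite[\S3]{Xia} for the trivial valuation. Statement (2) is \cite[Corollary 1.16 and Proposition 3.9]{MP}, and (3) is \cite[Proposition 3.12]{MP}. Statement (4) follows from $\mathrm{H}^1(D,\Oc_D)=0$. For (5), the product $D\times\D(r)$ is a Liu space with algebra $\Oc(D)\{r^{-1}G\}$ by \cite[\S3]{Xia}, and the Weierstrass domain is its closed subspace $G=g$.

If $k$ is non-trivially valued, admissibility follows from the open mapping theorem. Otherwise it can be checked after extending scalars to $k((t))$ with a $t$-adic absolute value \cite[Proposition 2.1.2]{Ber90}, and all the maps above commute with this extension.
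\end{proof}

An inequality $|h|\le s$ is unchanged when $h$ is modified by a function of absolute value less than~$s$. So, by (2), a Weierstrass domain of a Weierstrass domain of $D$ is a Weierstrass domain of~$D$.

To \emph{cut} a Liu space $D$ is to replace it by two pieces $D\{|f|\le s\}$ and $D\{|f|\ge s\}$, where $f\in\Oc(D)$ and $s>0$. The next lemma is Tate's reduction to Laurent covers (\emph{cf.} \cite[8.2.2]{BGR}).

\begin{lemma} \label{lem:Tate}
Let $D$ be a Liu space covered by rational domains $L_1,\dots,L_q$. After finitely many successive cuts, every piece of $D$ is contained in some~$L_j$.
\end{lemma}

\begin{proof}
Write $L_j=D\{\phi_{j,i}\le\phi_{j,0}\text{ for all }i\}$. Here each $\phi_{j,i}$ is a positive multiple of the absolute value of an analytic function, and $\max_i\phi_{j,i}>0$ everywhere. Let $\Phi$ be the set of products $\prod_j\phi_{j,i(j)}$ with $i(j)=0$ for at least one~$j$.

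Since the $L_j$ cover $D$, at every point $x$ we have
\[ \max_{\phi\in\Phi}\phi(x)=\prod_j\max_i\phi_{j,i}(x)>0. \]
If a product with $i(j)=0$ attains this maximum, then $x\in L_j$.

Choose $c>0$ with $\max_\Phi\phi>c$ on $D$, and cut along $\phi=c$ for every $\phi\in\Phi$. On a non-empty piece, let $\Phi'$ consist of those $\phi$ for which the side $\phi\ge c$ was taken. They come from invertible functions, and the maximum is everywhere attained in~$\Phi'$. Now cut along $\phi/\phi'=1$ for all $\phi,\phi'\in\Phi'$. On each new piece any two elements of $\Phi'$ are comparable. Hence a single one attains the maximum on the whole piece.
\end{proof}

\subsection{Tubes}
From here to the end of Section~\ref{sec:Stein}, $X$ is a separated $k$-analytic space and $Y$ is a \emph{reduced} closed subspace, with sheaf of ideals~$I$. This is no loss of generality: the hypotheses of Theorems~\ref{thm:Main}, \ref{thm:Trace} and~\ref{thm:Pairs} pass to $Y_{\mathrm{red}}$ by Proposition~\ref{prop:Facts}, and their conclusions involve only the set~$Y$. On a compact domain $V$ of~$Y$, the norms $\|\cdot\|$ and $|\cdot|_V$ are then equivalent \cite[Proposition 2.1.4]{Ber90}.

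\begin{lemma} \label{lem:Interior}
Let $T$ be an analytic domain of $X$ and $y\in T\cap Y$.
\begin{enumerate}
\item A morphism $T\to S$ has no boundary at $y$ if its restriction to $T\cap Y$ has none.
\item Let $Z$ be an analytic domain of $X$ containing $T$. If $T\cap Y$ is a neighbourhood of $y$ in $Z\cap Y$, then $T$ is a neighbourhood of $y$ in~$Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A morphism has no boundary at a point if and only if the induced map between reductions of germs is proper \cite[Theorem 5.2]{Temkin2}. Thus the closed immersion $T\cap Y\to T$ and the composite $T\cap Y\to S$ have proper reductions at~$y$. By \cite[Lemma 2.1]{CT}, so does $T\to S$.

(2) Apply (1) to the inclusion $T\to Z$, whose relative interior is the topological interior of $T$ in $Z$ \cite[Proposition 1.5.5]{Ber93}.
\end{proof}

\begin{definition}
Let $V$ be a Liu domain of $Y$. A \emph{tube over $V$} is a Liu domain $T$ of $X$ such that $T\cap Y=V$.
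\end{definition}

If a tuple $g$ generates $I$ on $T$, the domains $T\{|g|\le\epsilon\}$ are again tubes over~$V$. By compactness, they form a basis of neighbourhoods of $V$ in~$T$.

\begin{lemma} \label{lem:Convex}
Let $T$ be a tube over $V$ and $K$ a Weierstrass domain of~$T$.
\begin{enumerate}
\item Let $h\in\Oc(V)$ and $s>|h|_{K\cap Y}$. For $N$ large, $h^N$ has an extension $\tilde h\in\Oc(T)$ with $|\tilde h|_K<s^N$.
\item Let $E\subset T$ be a compact set disjoint from $K\cup Y$. There are finitely many $e_l\in I(T)$ and $\sigma_l>|e_l|_K$ such that $T\{|e_l|\le\sigma_l\text{ for all }l\}$ does not meet~$E$.
\item Let $V'$ be a Weierstrass domain of $V$ containing $K\cap Y$. Then $K\cup V'$ has a basis of neighbourhoods in $T$ consisting of Weierstrass domains.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The surjection $\Oc(K)\to\Oc(K\cap Y)$ is admissible. So for $N$ large, $h^N$ has an extension $a\in\Oc(K)$ with $|a|_K<s^N$. Let $b\in\Oc(T)$ be any extension of~$h^N$. Then $a-b\in I(K)$, and $I(T)$ is dense in $I(K)$. Add to $b$ an element of $I(T)$ close to $a-b$.

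(2) Let $x\in E$. Choose $g\in I(T)$ with $g(x)\neq0$, and $h\in\Oc(T)$ with $|h(x)|>|h|_K$. For $N$ large, $e=gh^N$ satisfies $|e(x)|>\sigma>|e|_K$ for some~$\sigma$. Finitely many of the open sets $\{|e|>\sigma\}$ cover~$E$.

(3) For every $x\in T\smallsetminus(K\cup V')$ there is $h\in\Oc(T)$ with $|h(x)|>|h|_{K\cup V'}$. This follows from (2) if $x\notin Y$, and from (1) if $x\in Y$. We conclude by compactness as in~(2).
\end{proof}

\subsection{Isometric tubes}
The following notion is needed only for the affinoid and quasi-Stein cases.

\begin{definition}
A tube $T$ over $V$ is \emph{isometric} if there is a constant $C$ such that every $h\in\Oc(V)$ has an extension $\tilde h\in\Oc(T)$ with $|\tilde h|_T=|h|_V$ and $\|\tilde h\|\le C|h|_V$.
\end{definition}

A tube over $V$ contained in an isometric tube over $V$ is isometric. The next proof adapts the usual bound for almost multiplicative functionals (\emph{cf.} \cite{Jarosz}).

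\begin{lemma} \label{lem:Isometric}
Let $T$ be a tube over $V$ and let $g$ generate $I$ on~$T$. For $\epsilon$ small, the tube $T_\epsilon=T\{|g|\le\epsilon\}$ is isometric.
\end{lemma}

\begin{proof}
Say that $a\in\Oc(T)$ is \emph{controlled} if $\|a\|\le C_0|a|_V$. By Proposition~\ref{prop:Facts}\,(1), we can choose $C_0\ge1$ so that every function on $V$ has a controlled extension. We can also choose $C_1$ so that $|b|_{T_\epsilon}\le C_1\epsilon\|b\|$ for all $b\in I(T)$ and all~$\epsilon$.

Let $M\le C_0$ be the least non-negative number with $|a|_{T_\epsilon}\le M|a|_V$ for all controlled~$a$. Given a controlled $a$, choose a controlled $b$ that agrees with $a^2$ on~$V$. Then $a^2-b$ lies in $I(T)$ and has norm at most $C_0^2|a|_V^2$. Therefore
\[ |a|_{T_\epsilon}^2\le\max\{M,\,C_0^2C_1\epsilon\}\,|a|_V^2. \]
So $M^2\le\max\{M,C_0^2C_1\epsilon\}$, which gives $M\le1$ as soon as $C_0^2C_1\epsilon\le1$.
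\end{proof}

\section{Gluing of tubes} \label{sec:Gluing}

Let $V$ be a Liu domain of $Y$, let $f\in\Oc(V)$ and $s>0$. Put
\[ V_1=V\{|f|\le s\},\qquad V_2=V\{|f|\ge s\},\qquad V_{12}=V_1\cap V_2. \]

\begin{proposition} \label{prop:Gluing}
For $i=1,2$, let $T_i$ be a tube over~$V_i$. Let $K$ be a Weierstrass domain of $T_1$ with $|f|_{K\cap Y}<s$. Then there are a tube $W$ over $V$, a function $F\in\Oc(W)$ and a number $s'>0$ such that:
\begin{enumerate}
\item $W\{|F|\le s'\}$ is a Weierstrass domain of $T_1$;
\item $K\subset W\{|F|<s'\}$; in particular, $K$ is a Weierstrass domain of $W$;
\item if $T_1$ is isometric, then so is $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of functions.}
By Lemma~\ref{lem:Isometric} we may assume that $T_2$ is isometric. By Lemma~\ref{lem:Convex}\,(1), after raising $f$ and $s$ to the same power, $f_{|V_1}$ has an extension $f_1\in\Oc(T_1)$ with $|f_1|_K<s$. This new value of $s$ will be~$s'$. Let $f_2\in\Oc(T_2)$ extend $f_{|V_2}$. Replace $T_1$ by $T_1\{|f_1|\le s\}$ and $T_2$ by $T_2\{|f_2|\ge s\}$.

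Choose finitely many sections generating $I/I^2$ on $V$, and lift them to $I(T_1)$ and to $I(T_2)$. Append to the first list the squares of generators of $I$ on $T_1$, and as many zeros to the second list. Then do the same with the roles exchanged. We obtain tuples $g_i\in I(T_i)^m$ which have the same image in $I/I^2$ on~$V_{12}$. The tuple $g_i$ generates $I$ on $T_i$: along $Y$ by Nakayama's lemma, and elsewhere because of the squares.

\medskip
\emph{Step 2: the overlap.}
The three compact analytic domains
\[ T_1\{|f_1|=s\},\qquad T_2\{|f_2|=s\},\qquad T_1\cap T_2 \]
all meet $Y$ in~$V_{12}$. By Lemma~\ref{lem:Interior}\,(2), their intersection is a neighbourhood of $V_{12}$ in each of them. Fix $\epsilon_0>0$ so small that the tube
\[ J=T_1\{|f_1|=s,\ |g_1|\le\epsilon_0\} \]
lies in this intersection. For $0<\epsilon\le\epsilon_0$, put $J_\epsilon=J\{|g_1|\le\epsilon\}$. This is again a neighbourhood of $V_{12}$ in each of the three domains.

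On $J$ we have $f_2-f_1\in I(J)$ and $g_2-g_1\in I^2(J)^m$. In particular, $|g_2-g_1|$ is bounded by a constant times $|g_1|^2$. So $|g_1|=|g_2|$ on $J_{\epsilon_1}$ for some $\epsilon_1>0$. For $\epsilon\le\epsilon_1$ small, the parts of the second and third domains where $|g_2|\le\epsilon$ lie in $J_{\epsilon_1}$. Hence
\begin{equation} \label{eq:Overlap}
J_\epsilon=T_2\{|f_2|=s,\ |g_2|\le\epsilon\}=(T_1\cap T_2)\{|g_2|\le\epsilon\}.
\end{equation}

For such an $\epsilon$ and an integer $N\ge0$, put
\[ u_i=f_i^Ng_i,\qquad\eta=s^N\epsilon,\qquad W_i=T_i\{|u_i|\le\eta\},\qquad W=W_1\cup W_2. \]
Then $W_i$ is a tube over $V_i$ and $W\cap Y=V$. Since $|g_2|\le\epsilon$ on $W_2$, equation \eqref{eq:Overlap} gives
\[ W_1\cap W_2=W_1\{|f_1|=s\}=W_2\{|f_2|=s\}=J_\epsilon. \]

\medskip
\emph{Step 3: the Cousin problem.}
In the rest of the proof, $C$ denotes various constants that depend neither on $\epsilon$ nor on~$N$.

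Let $A=\Oc(J)$. Apply Proposition~\ref{prop:Facts}\,(5) to $J=J\{|f_1|\le s,\ |f_1^{-1}|\le s^{-1}\}$. It shows that the norm of $A$ can be chosen with $\|f_1\|\le s$ and $\|f_1^{-1}\|\le s^{-1}$. Let $\|\cdot\|_\epsilon$ be the quotient norm on $\Oc(J_\epsilon)$ defined by the surjection
\[ A\{\epsilon^{-1}G\}\too\Oc(J_\epsilon),\qquad G\longmapsto g_1. \]
Then $\|a\|_\epsilon\le\|a\|$ for $a\in A$, and $\|g_{1,l}\|_\epsilon\le\epsilon$ for all~$l$. The surjection $A^m\to I(J)$ given by $g_1$ is admissible, so
\begin{equation} \label{eq:Ideal}
\|a\|_\epsilon\le C\epsilon\|a\|\qquad\text{for all }a\in I(J).
\end{equation}
In particular $\|f_2-f_1\|_\epsilon\le C\epsilon s$. Each $g_{2,l}-g_{1,l}$ is a fixed $A$-linear combination of products of two entries of $g_1$, so $\|g_{2,l}-g_{1,l}\|_\epsilon\le C\epsilon^2$.

Suppose $C\epsilon\le1$. We can pass from a monomial in $f_1,g_1$ to the same monomial in $f_2,g_2$ by changing one factor at a time. The ultrametric inequality then gives, for every $N$,
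\begin{equation} \label{eq:Monomials}
\|u_1^\mu\|_\epsilon\le\eta^{|\mu|},\qquad\|u_2^\mu-u_1^\mu\|_\epsilon\le C\epsilon\,\eta^{|\mu|}\qquad(\mu\in\N^m).
\end{equation}

Give $B_i=\Oc(T_i)\{\eta^{-1}U_1,\dots,\eta^{-1}U_m\}$ its Gauss norm. A series $P\in B_i$ defines a function $P(u_i)\in\Oc(W_i)$ with $|P(u_i)|_{W_i}\le\|P\|$ and $\|P(u_i)\|_\epsilon\le C\|P\|$.

\begin{claim} \label{claim:Cousin}
For all sufficiently small $\epsilon$, the following holds for every~$N$. Each $a\in\Oc(J_\epsilon)$ can be written as
\[ a=P_1(u_1)+P_2(u_2),\qquad\text{with } P_i\in B_i\text{ and }\|P_i\|\le C\|a\|_\epsilon. \]
\end{claim}

\begin{proof}[Proof of the Claim]
First let $c\in A$. By Proposition~\ref{prop:Facts}\,(4), its restriction to $V_{12}$ is the sum of a function on $V_1$ and a function on $V_2$, both of norm at most $C\|c\|$. Extend them to $c_i\in\Oc(T_i)$ with $\|c_i\|\le C\|c\|$. Then $c-c_1-c_2\in I(J)$, and \eqref{eq:Ideal} gives
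\begin{equation} \label{eq:Coefficient}
\|c-c_1-c_2\|_\epsilon\le C\epsilon\|c\|.
\end{equation}

Now write $a=\sum_\mu a_\mu g_1^\mu$ with $a_\mu\in A$, where the numbers $\|a_\mu\|\epsilon^{|\mu|}$ tend to $0$ and are at most $2\|a\|_\epsilon$. Put $c_\mu=a_\mu f_1^{-N|\mu|}$. Then
\[ a=\sum_\mu c_\mu u_1^\mu,\qquad\|c_\mu\|\eta^{|\mu|}\le\|a_\mu\|\epsilon^{|\mu|}. \]
Attach functions $c_{i,\mu}\in\Oc(T_i)$ to $c_\mu$ as above, and put $P_i=\sum_\mu c_{i,\mu}U^\mu$. We have $\|P_i\|\le C\|a\|_\epsilon$ and
\[ a-P_1(u_1)-P_2(u_2)=\sum_\mu(c_\mu-c_{1,\mu}-c_{2,\mu})\,u_1^\mu+\sum_\mu c_{2,\mu}\,(u_1^\mu-u_2^\mu). \]
By \eqref{eq:Monomials} and \eqref{eq:Coefficient}, the right-hand side has norm at most $C\epsilon\|a\|_\epsilon$. Take $\epsilon$ with $C\epsilon\le1/2$, repeat the construction on the successive remainders, and add up the resulting series.
\end{proof}

We use the Claim as follows. Given $h_i\in\Oc(W_i)$, write $h_1-h_2=P_1(u_1)+P_2(u_2)$ on~$J_\epsilon$. The functions $h_1-P_1(u_1)$ and $h_2+P_2(u_2)$ glue to a function $H\in\Oc(W)$ with
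\begin{equation} \label{eq:Patch}
|H-h_i|_{W_i}\le C\|h_1-h_2\|_\epsilon,\qquad\|H-h_i\|_\epsilon\le C\|h_1-h_2\|_\epsilon.
\end{equation}
We say that $H$ is obtained by \emph{patching} $h_1$ and~$h_2$.

\medskip
\emph{Step 4: $W$ is a Liu domain.}
Let $F$ be obtained by patching $f_1$ and~$f_2$. For $\epsilon$ small, \eqref{eq:Patch} gives $|F-f_i|_{W_i}<s$ and $\|F\|_\epsilon\le s$. Hence
\[ W_1=W\{|F|\le s\},\qquad W_2=W\{|F|\ge s\}. \]

The analytic domain $W$ is compact and separated. By the Claim, the sum map $\Oc(W_1)\oplus\Oc(W_2)\to\Oc(J_\epsilon)$ is an admissible surjection. So it stays surjective after any extension of scalars. Since $W_1$, $W_2$ and $J_\epsilon$ are Liu spaces, the Mayer--Vietoris sequence shows that $\Oc_W$ is acyclic after any such extension.

It remains to separate two distinct points $x,x'\in W$. We may assume that $|F(x)|=|F(x')|$. Then both points lie in the same $W_i$, and there is $h\in\Oc(W_i)$ with $|h(x)|\neq|h(x')|$. Let $\delta>0$.

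Suppose $i=1$. Since $J_\epsilon=W_2\{|F|\le s\}$, there is $h_2\in\Oc(W_2)$ with $\|h-h_2\|_\epsilon\le\delta$. Patching $h$ and $h_2$ gives $H\in\Oc(W)$ with $|H-h|_{W_1}\le C\delta$.

Suppose $i=2$. Since $J_\epsilon=W_1\{|F|\ge s\}$, there are $h_1\in\Oc(W_1)$ and $n\ge0$ with $\|h_1F^{-n}-h\|_\epsilon\le\delta$. Then $\|h_1-F^nh\|_\epsilon\le\delta s^n$. Patching $h_1$ and $F^nh$ gives $H\in\Oc(W)$ with $|HF^{-n}-h|_{W_2}\le C\delta$.

In both cases $|H(x)|\neq|H(x')|$ for $\delta$ small. Thus $W$ is a tube over $V$ and (1) holds.

\medskip
\emph{Step 5: isometry.}
Suppose that $T_1$ is isometric, and let $h\in\Oc(V)$. Extend $h_{|V_i}$ to $h_i\in\Oc(T_i)$ with $|h_i|_{T_i}\le|h|_V$ and $\|h_i\|\le C|h|_V$. Then $h_1-h_2\in I(J)$, so $\|h_1-h_2\|_\epsilon\le C\epsilon|h|_V$ by \eqref{eq:Ideal}. For $\epsilon$ small, independently of $h$ and~$N$, patching gives $H\in\Oc(W)$ with
\[ |H|_W\le|h|_V,\qquad|h-H|_V\le\tfrac12|h|_V. \]
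The evaluation maps $B_i\to\Oc(W_i)$ are bounded, so also $\|H\|\le C'|h|_V$ with $C'$ independent of~$h$. Apply the same construction to $h-H_{|V}$, iterate, and sum. This gives the extension required for~(3).

\medskip
\emph{Step 6: choice of $N$.}
None of the conditions imposed on $\epsilon$ involves~$N$. Fix an $\epsilon$ satisfying all of them. Since $|f_1|_K<s$, for $N$ large we have $|f_1^Ng_1|_K\le s^N\epsilon$, that is, $K\subset W_1$. Moreover $|F|_K<s$. This proves~(2).
\end{proof}

\section{Existence and extension of tubes} \label{sec:Tubes}

\subsection{Tubes over Liu domains}

\begin{theorem} \label{thm:Existence}
There is a tube over every Liu domain $V$ of~$Y$.
\end{theorem}

\begin{proof}
Suppose that there is a tube $T$ over a Liu domain $V'$, and consider a rational domain $L=V'\{|a_i|\le r_i|a_0|\}$. Choose $c>0$ with $|a_0|\ge c$ on $L$, and extend the $a_i$ to~$T$. Then
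\[ T\{|a_0|\ge c\}\{|a_i/a_0|\le r_i\text{ for all }i\} \]
is a tube over~$L$. So the existence of a tube passes to rational domains.

Cover $V$ by finitely many affinoid domains $X_j$ of~$X$. Each $X_j$ is a tube over $X_j\cap Y$. By Proposition~\ref{prop:Facts}\,(3), the compact domain $V\cap X_j$ is a finite union of rational domains of $X_j\cap Y$. These are affinoid domains of $V$, so each is in turn a finite union of rational domains of~$V$. Thus $V$ is covered by finitely many rational domains $L_j$ over which there are tubes.

Cut $V$ as in Lemma~\ref{lem:Tate}. A final piece contained in $L_j$ is also obtained from $L_j$ by successive cuts, so there is a tube over it. Proposition~\ref{prop:Gluing}, with $K=\emptyset$, allows us to undo the cuts one at a time.
\end{proof}

\subsection{Tubes over affinoid domains}
We use Temkin's graded reduction through the following fact: a homomorphism of $k$-affinoid algebras is finite if and only if its graded reduction is finite \cite[Proposition 3.1]{Temkin2}.

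\begin{lemma} \label{lem:Affinoid}
Let $W$ be an isometric tube over an affinoid domain~$V$. Let $F\in\Oc(W)$ and $s>0$ be such that $W_1=W\{|F|\le s\}$ is affinoid. Let $K$ be a Weierstrass domain of $W$ with $|F|_K<s$. Then $K\cup V$ is contained in an affinoid Weierstrass domain of~$W$.
\end{lemma}

\begin{proof}
Choose a closed immersion $V\to\D(\rho)$. Since $W$ is isometric, it extends to a morphism $t\colon W\to\D(\rho)$. Choose also a closed immersion $(a_1,\dots,a_n)\colon W_1\to\D(r)$.

The morphism $(t,F)\colon W_1\to\D(\rho)\times\D(s)$ restricts to a closed immersion on $V_1=W_1\cap Y$. So the graded reduction of $\Oc(V_1)$ is finite over that of $B=\Oc(\D(\rho)\times\D(s))$. Hence, for each $j$, there is a monic polynomial
\[ P_j(Z)=Z^{d_j}+c_{j,1}Z^{d_j-1}+\dots+c_{j,d_j}\in B[Z],\qquad\|c_{j,i}\|\le r_j^i, \]
such that $|P_j(a_j)|_{V_1}<r_j^{d_j}$. The powers of $P_j$ have the same properties.

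Replace $P_j$ by a large power, and put $\sigma_j=r_j^{d_j}$ for the new degree~$d_j$. By admissibility, the restriction of $P_j(a_j)$ to $V_1$ then extends to a function on $W_1$ of supremum less than~$\sigma_j$. Since $I(W)$ is dense in $I(W_1)$, there is $e_j\in I(W)$ with
\[ |P_j(a_j)-e_j|_{W_1}<\sigma_j. \]
In particular $|e_j|_{W_1}\le\sigma_j$, and we get a morphism
\begin{equation} \label{eq:Finite}
(t,F,e)\colon W_1\too\D(\rho)\times\D(s)\times\D(\sigma).
\end{equation}
The reduction of $a_j$ in degree $r_j$ is integral over the graded reduction of the target. The graded reduction of $\Oc(W_1)$ is finite over the subalgebra generated by these elements. So \eqref{eq:Finite} is finite.

Let $W'=W\{|e_j|\le\sigma_j\text{ for all }j\}$, which contains $W_1\cup V$, and consider
\[ \phi=(t,e)\colon W'\too S=\D(\rho)\times\D(\sigma). \]
The open subset $W'\{|F|<s\}=W_1\{|F|<s\}$ of $W'$ is finite over the product of $S$ and an open disc. So $\phi$ has no boundary at the points of~$K$. It has none at the points of $V$ either, by Lemma~\ref{lem:Interior}\,(1). Its boundary $E$ is therefore a compact set disjoint from $K\cup Y$.

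Lemma~\ref{lem:Convex}\,(2) provides $e'_1,\dots,e'_q\in I(W)$ and radii $\sigma'_l$ such that
\[ W''=W'\{|e'_l|\le\sigma'_l\text{ for all }l\} \]
contains $K\cup V$ and avoids~$E$. The morphism $(\phi,e')\colon W'\smallsetminus E\to S\times\A^{q,\mathrm{an}}_k$ has no boundary. So neither has its base change $\psi\colon W''\to S\times\D(\sigma')$. As $W''$ is compact and separated, $\psi$ is proper.

By Kiehl's theorem \cite[Proposition 3.3.5]{Ber90}, $\Oc(W'')$ is finite over the algebra of $S\times\D(\sigma')$. The Liu space $W''$ injects into $\M(\Oc(W''))$, so $\psi$ has finite fibres. Thus $\psi$ is finite \cite[Corollary 3.3.8]{Ber90} and $W''$ is affinoid.
\end{proof}

\subsection{Extension of tubes}

\begin{theorem} \label{thm:Extension}
Let $V$ be a Liu domain of $Y$, and let $T_0$ be a tube over a Weierstrass domain
\[ V_0=V\{|h_j|\le s_j,\ j=1,\dots,q\}. \]
Let $K$ be a Weierstrass domain of $T_0$ with $|h_j|_{K\cap Y}<s_j$ for all~$j$.
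\begin{enumerate}
\item There is a tube $T$ over $V$ of which $K$ is a Weierstrass domain.
\item If $V$ is affinoid and $T_0$ is affinoid and isometric, then $T$ can be chosen affinoid and isometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Removing the inequalities one at a time, we may assume that $q=1$. By Theorem~\ref{thm:Existence} there is a tube over $V\{|h_1|\ge s_1\}$. Apply Proposition~\ref{prop:Gluing} to $T_0$ and this tube. The resulting tube $W$ proves~(1).

Under the hypotheses of (2), $W$ is isometric. The domain $W\{|F|\le s'\}$ is affinoid, being a Weierstrass domain of~$T_0$. Let $T$ be the domain given by Lemma~\ref{lem:Affinoid}. It is a tube over $V$ contained in $W$, hence it is isometric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Trace}]
The Liu case is Theorem~\ref{thm:Existence}. For the affinoid case, apply Theorem~\ref{thm:Extension}\,(2) with $V_0=V\{|1|\le1/2\}=\emptyset$ and $T_0=K=\emptyset$.
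\end{proof}

\section{Neighbourhoods of Stein subspaces} \label{sec:Stein}

\subsection{Blocks}
We first need exhaustions defined by inequalities. They come from Cartan's enveloping argument, as in \cite[\S5]{MP}.

\begin{definition}
A \emph{block} in a Stein space $S$ is a Liu domain $V$, together with an open subset $V^-$ of $S$ contained in $V$, with the following property. For every Liu domain $V'$ of $S$ containing $V$, we can write
\[ V=V'\{|h_j|\le s_j,\ j=1,\dots,q\} \]
with $h_j\in\Oc(V')$, $s_j>0$, and $|h_j|<s_j$ at every point of~$V^-$.
\end{definition}

The empty set is a block.

\begin{lemma} \label{lem:Blocks}
Let $S$ be a Stein space and $L\subset S$ a compact set. Let $\Omega$ be an open neighbourhood of its holomorphically convex hull~$\hat L$. Then there is a block with $L\subset V^-\subset V\subset\Omega$. If $S$ is quasi-Stein, $V$ can be chosen affinoid.
\end{lemma}

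\begin{proof}
The hull $\hat L$ is compact by Theorem~\ref{thm:MP}. The interiors of the members of an increasing G-cover cover~$S$. So $\hat L$ lies in the interior $D^\circ$ of a Liu domain $D$, which can be chosen affinoid in the quasi-Stein case.

Cover the compact set $D\smallsetminus(D^\circ\cap\Omega)$ by finitely many sets $\{|h_j|>s_j\}$ with $h_j\in\Oc(S)$ and $s_j>|h_j|_L$. Put
\[ V=D\{|h_j|\le s_j\text{ for all }j\},\qquad V^-=D\{|h_j|<s_j\text{ for all }j\}. \]
Both are contained in $D^\circ\cap\Omega$, so $V^-$ is open in~$S$.

If $V'\supset V$ is a Liu domain, then $V$ is open and closed in the Weierstrass domain $V'\{|h_j|\le s_j\text{ for all }j\}$. On the latter, consider the idempotent equal to $0$ on $V$ and to $1$ elsewhere. Approximate it to within less than $1/2$ by some $h_0\in\Oc(V')$. Adding the inequality $|h_0|\le1/2$ gives the required description of~$V$.
\end{proof}

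\subsection{Construction of the neighbourhoods}

\begin{proposition} \label{prop:Induction}
Suppose that $Y$ is Stein. Let $V_0$ be a block in $Y$ and $T_0$ a tube over~$V_0$. Let $K_0$ be a Weierstrass domain of $T_0$, contained in the interior of $T_0$ in~$X$, with $K_0\cap Y\subset V_0^-$. Then there are Liu domains $K_0\subset K_1\subset\cdots$ of $X$ such that:
\begin{enumerate}
\item $K_n$ is a Weierstrass domain of $K_{n+1}$ and lies in the interior of $K_{n+1}$ in~$X$;
\item the union of the $K_n$ contains $Y$.
\end{enumerate}
If $Y$ is quasi-Stein and $T_0$ is empty, the $K_n$ can be chosen affinoid.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Blocks} there are blocks $V_1,V_2,\dots$ covering $Y$, with $V_n\subset V_{n+1}^-$ for all $n\ge0$. We construct tubes $T_n$ over $V_n$ and Weierstrass domains $K_n$ of $T_n$, such that $K_n$ lies in the interior of $T_n$ in $X$ and $K_n\cap Y\subset V_n^-$.

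Suppose $T_n$ and $K_n$ given. Enlarge slightly the radii defining $K_n$. This gives a Weierstrass domain $K'$ of $T_n$ which is a neighbourhood of $K_n$ in $X$ and still satisfies $K'\cap Y\subset V_n^-$. Since $V_n$ is a block, Theorem~\ref{thm:Extension} gives a tube $T_{n+1}$ over $V_{n+1}$ of which $K'$ is a Weierstrass domain. Then $K_n$ is a Weierstrass domain of $T_{n+1}$ too.

The interior $T_{n+1}^\circ$ of $T_{n+1}$ in $X$ contains $K_n$, because $K'\subset T_{n+1}$. It contains $V_n$ by Lemma~\ref{lem:Interior}\,(2). So
\[ T_{n+1}^\circ\smallsetminus(Y\smallsetminus V_{n+1}^-) \]
is an open neighbourhood of $K_n\cup V_n$. By Lemma~\ref{lem:Convex}\,(3), it contains a Weierstrass domain $K_{n+1}$ of $T_{n+1}$ which is a neighbourhood of $K_n\cup V_n$. This completes the induction. Property (1) holds by construction, and (2) holds because $V_n\subset K_{n+1}$.

If $Y$ is quasi-Stein and $T_0$ is empty, choose the $V_n$ affinoid. By Theorem~\ref{thm:Extension}\,(2), all the $T_n$ can be chosen affinoid and isometric. The $K_n$ are then affinoid.
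\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
We may replace $X$ by any open neighbourhood of $Y$, so it is enough to find one neighbourhood of the required kind. Apply Proposition~\ref{prop:Induction} with $V_0$, $T_0$ and $K_0$ empty. The set $U=\bigcup_nK_n$ contains $Y$ and is covered by the interiors of the~$K_n$. So it is open, and the $K_n$ form a G-cover of it. The maps $\Oc(K_{n+1})\to\Oc(K_n)$ have dense image. Hence $U$ is Stein, and it is quasi-Stein if $Y$ is.

If $Y$ has no boundary, then $X$ has no boundary along $Y$ by Lemma~\ref{lem:Interior}\,(1). It then suffices to remove the boundary of $X$, which is closed, before constructing~$U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Pairs}]
Let $\Omega$ be a Stein open subset of $X$ in which $K$ is holomorphically convex, and let $O$ be an open neighbourhood of $K\cup Y$. Using Lemma~\ref{lem:Blocks}, choose successively:
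\begin{itemize}
\item a block $T$ in $\Omega$ with $K\subset T^-$ and $T\subset O$;
\item a block $V_0$ in $Y$ with $K\cap Y\subset V_0^-$ and $V_0\subset T^-$;
\item a block $K_0$ in $\Omega$ with $K\subset K_0\subset T^-\smallsetminus(Y\smallsetminus V_0^-)$.
\end{itemize}
Then $T$ is a tube over $T\cap Y$, and $K_0$ is a Weierstrass domain of~$T$.

Write $V_0=(T\cap Y)\{|h_j|\le s_j\text{ for all }j\}$, with strict inequalities on~$V_0^-$. By Lemma~\ref{lem:Convex}\,(1), after taking powers, the $h_j$ extend to $T$ with $|h_j|_{K_0}<s_j$. The same inequalities then define in $T$ a tube $T_0$ over $V_0$ which is a neighbourhood of~$K_0$. Proposition~\ref{prop:Induction}, applied in $O$, gives a Stein open set $U=\bigcup_nK_n$ with $K\cup Y\subset U\subset O$.

Let $x\in U\smallsetminus K$, and let $n$ be minimal with $x\in K_n$. There is $h\in\Oc(K_n)$ with $|h(x)|>|h|_K$. For $n=0$ this holds because $K$ is holomorphically convex in~$\Omega$. For $n>0$ it holds because $K_0$ is a Weierstrass domain of~$K_n$. Since $\Oc(U)$ is dense in $\Oc(K_n)$ \cite[Proposition 5.1]{MP}, $K$ is holomorphically convex in~$U$.
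\end{proof}

\section{Neighbourhoods when the spaces are smooth} \label{sec:Smooth}

In this section $k$ is non-trivially valued. Once Stein neighbourhoods are available, the argument is modelled on the complex one \cite{DG}.

\begin{lemma} \label{lem:Inverse}
Let $\phi\colon M\to M'$ be a morphism of smooth separated spaces, with $M'$ paracompact. Suppose that $\phi$ maps a closed subspace $Z\subset M$ isomorphically onto a closed subspace $Z'\subset M'$, and that $d\phi$ is invertible at every point of~$Z$. Then $\phi$ induces an isomorphism between open neighbourhoods of $Z$ and~$Z'$.
\end{lemma}

\begin{proof}
At the points of $Z$, the morphism $\phi$ is \'etale and preserves the completed residue fields. So it is a local isomorphism there \cite[Theorem 3.4.1]{Ber93}. After shrinking $M$, it is a local isomorphism everywhere. Its section $Z'\to Z$ over the closed set $Z'$ extends to a continuous section over an open neighbourhood \cite[II, Th\'eor\`eme 3.3.1]{Godement}. The image of that section is open, and $\phi$ is an open immersion on it.
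\end{proof}

\begin{lemma} \label{lem:Immersion}
Let $X$ be a smooth Stein space of pure dimension~$d$. There is a morphism $F\colon X\to\A^{n,\mathrm{an}}_k$ whose differential is injective at every point.
\end{lemma}

\begin{proof}
For $x\in X$, consider the set of $G\in\Oc(X)^d$ whose differential at $x$ is invertible. It is open in the Fr\'echet space $\Oc(X)^d$. It contains some $G_0$, because $\Oc(X)$ is dense in the algebra of an affinoid neighbourhood of $x$ (Theorem~\ref{thm:MP} and \cite[Proposition 5.1]{MP}). It is dense, because for any $G$ the determinant of $d(G+\lambda G_0)$ at $x$ is a non-zero polynomial in~$\lambda$. By Baire's theorem, a single $G$ works for any countable set of points.

Given finitely many functions, let $Z$ be the closed analytic set where their differential is not injective. It has countably many irreducible components. Choose a point in each, and add to our functions a tuple $G$ that works for all these points. This lowers the dimension of $Z$ or makes it empty. So $d+1$ steps suffice.
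\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tubular}]
By Theorem~\ref{thm:Main} we may assume that $X$ is Stein, hence paracompact. Working on each connected component, we may also assume that it has pure dimension. Let $F$ be as in Lemma~\ref{lem:Immersion}. Let $E$ be the restriction to $Y$ of the tangent bundle of $X$, and let $N$ be the normal bundle. We identify vector bundles with their total spaces, which are paracompact.

Exact sequences of vector bundles on $Y$ split, by Theorem~\ref{thm:MP}. So $E=TY\oplus N$, and $dF\colon E\to\Oc_Y^n$ has a left inverse~$\pi$. Consider the morphism over $Y$
\[ \Lambda\colon Y\times_kX\too E,\qquad(y,x)\longmapsto\pi_y\bigl(F(x)-F(y)\bigr). \]
It maps the graph of the inclusion $Y\subset X$ isomorphically onto the zero section. Along this graph, its differential relative to $Y$ is $\pi\circ dF=\mathrm{id}_E$. By Lemma~\ref{lem:Inverse}, $\Lambda$ has an inverse near the zero section.

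Compose this inverse with the projection to $X$, and restrict to $N\subset E$. The resulting morphism is the inclusion of $Y$ on the zero section. Its differential there is the isomorphism $TY\oplus N\to E$. A second application of Lemma~\ref{lem:Inverse} finishes the proof.
\end{proof}

\end{document}
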